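\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{On Tuza's conjecture up to polylogarithmic books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tuza conjectured that a graph with at most $\nu$ edge-disjoint triangles can be made triangle-free by deleting $2\nu$ edges. We prove that $2\nu$ deletions always suffice to leave every edge in at most $(\log\nu)^{O(1)}$ triangles, and that the conjecture itself holds for every graph with polylogarithmic supersaturation of triangles.
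\end{abstract}

\section{Introduction}

A graph with $n$ vertices and $\lfloor n^2/4\rfloor+k$ edges contains a triangle by Mantel's theorem, and it is an old question how many edge-disjoint triangles it must contain. E. Gy\H ori and B. Keszegh \cite{gk} proved that there are at least $k$ if the graph is $K_4$-free. They bound the number of all triangles from below and turn this count into a packing by a lemma of Sh. Huang and L. Shi \cite{hs}. In arbitrary graphs there are at least $2k/3-o(n^2)$, see \cite{bw}, and the clique decomposition conjecture of P. Erd\H os behind the $K_4$-free problem was recently proved for large $n$ by W. Zhang \cite{zhang}.

These results compare a graph $G$ with the largest triangle-free subgraph of $K_n$. Comparing it with its own largest triangle-free subgraph, we arrive at the central problem on edge-disjoint triangles, posed by Zs. Tuza in 1981 (see \cite{tuza}). Let $\nu(G)$ be the maximum number of edge-disjoint triangles in $G$, and let $\tau(G)$ be the minimum number of edges whose deletion makes $G$ triangle-free.

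\begin{conj}\label{conj:tuza}
Every graph $G$ satisfies $\tau(G)\le 2\nu(G)$.
\end{conj}

The trivial factor $3$ was lowered to $66/23$ by P. Haxell \cite{haxell} and, after \cite{yi,wang}, to $8/3$ by N. M. Vuong \cite{vuong}. With the factor $2$, M. Krivelevich \cite{kriv} proved the two fractional relaxations. As R. Yuster \cite{yuster} observed, one of these and the theorem of Haxell and V. R\"odl \cite{hr} give $\tau(G)\le 2\nu(G)+o(n^2)$. This shows that $2\nu(G)$ edges can meet all but $o(n^3)$ triangles, but it says nothing when $\nu(G)$ is much smaller than $n^2$.

Here we keep the factor exactly $2$, keep both the packing and the cover integral, and allow every graph. The price is that a sparse family of triangles may survive. Let $t(G)$ be the number of triangles of $G$, and let $b(G)$ be the size of its largest book, that is, the maximum number of triangles on one edge.

\begin{thm}\label{thm:main}
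There is an absolute constant $c_0$ with the following property. Let $G$ be a graph containing a triangle, and let $K=(c_0+\log\min\{b(G),\nu(G)\})^{300}$. Then there is a set $X$ of edges such that
$$|X|+\frac{t(G-X)}{K}\le 2\nu(G).$$
\end{thm}

Conjecture \ref{conj:tuza} is the same statement with $K=1$, and we do not prove that. Theorem \ref{thm:main} does have the following consequences, none of which has an error term in the bound $2\nu(G)$.

\begin{cor}\label{cor:main}
Let $G$ and $K$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(a)] We can delete at most $2\nu(G)$ edges so that every remaining edge is in at most $K$ triangles, and at most $2K\nu(G)$ triangles remain altogether.
\item[(b)] Suppose that for some $M$ and for all $j>0$, every subgraph of $G$ with $M+j$ edges has at least $Kj$ triangles. Then $G$ has at least $(e(G)-M)/2$ edge-disjoint triangles. In particular, if this holds with $M$ the maximum size of a triangle-free subgraph of $G$, then $\tau(G)\le2\nu(G)$.
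\item[(c)] If every triangle of $G$ has a vertex whose neighborhood is shared by at least $K$ vertices, then $\tau(G)\le 2\nu(G)$.
\end{itemize}
\end{cor}

Part (b) is a passage from counting triangles to packing them, of the kind used in \cite{gk,hs}, which is valid in every graph.

The factor $2$ in Theorem \ref{thm:main} and in part (a) is best possible, even for $K_4$-free graphs. The bound $2K\nu(G)$ in part (a) is within a polylogarithmic factor of all that can be proved without settling the conjecture, since replacing it by $o(\nu(G))$ is equivalent to Conjecture \ref{conj:tuza}. Both facts are shown in Section \ref{sec:remarks}.

\section{Proof of Theorem \ref{thm:main}}

Throughout the proof $G$ is a fixed graph with $\nu=\nu(G)\ge1$, a triangle is regarded as a set of three edges, and logarithms are natural. Let $L_0$ be a sufficiently large absolute constant and put
$$m=\min\{b(G),\nu\},\quad L=\lceil L_0+\log m\rceil,\quad \eps=L^{-26},\quad D=\eps^{-10},\quad K=L^{300}.$$
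It is enough to prove the theorem with this $K$, as we can then take $c_0=L_0+1$. We make no attempt to optimize the exponents.

\begin{defi}
Let $\tau_K$ be the minimum of $|X|+t(G-X)/K$ over all $X\subseteq E(G)$.
\end{defi}

We will compare both $\tau_K$ and $\nu$ with a linear program. Rounding a fractional packing with small weights loses a small fraction of its value, which by itself would give only a factor slightly larger than $2$. The main point of the proof is that whatever the packing finally loses can be won back in the cover.

For weights $x_f$ on the edges we write $x(T)=\sum_{f\in T}x_f$. For weights $y_T$ on the triangles, the {\bf load} of an edge $f$ is $\ell_f=\sum_{T\ni f}y_T$.

\begin{lem}\label{lem:lp}
There are weights $0\le x_f\le1$ and $0\le y_T\le 1/D$ such that, with $\delta_T=\max\{0,1-x(T)\}$, the following hold.
\begin{itemize}
\item[(i)] If $y_T>0$ then $x(T)+\delta_T=1$. If $\delta_T>0$ then $y_T=1/D$.
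\item[(ii)] Every load is at most $1$. We have $\ell_f\ge0.99$ if $x_f>0$, $\ell_f\le0.99$ if $x_f<0.1$, and $\ell_f=1$ if $x_f>0.1$.
\end{itemize}
\end{lem}

\begin{proof}
Minimize $\sum_f(0.99x_f+0.01u_f)+\frac1D\sum_T\delta_T$ over non-negative variables subject to $x(T)+\delta_T\ge1$ and $u_f-x_f\ge-0.1$. At an optimum $x_f\le1$, $u_f=\max\{0,x_f-0.1\}$, and $\delta_T$ is as stated. Let $y_T,o_f\ge0$ be optimal dual variables for the two kinds of constraints. The dual constraints are $\ell_f\le0.99+o_f$, $o_f\le0.01$ and $y_T\le1/D$. Complementary slackness gives (i). It also gives $\ell_f=0.99+o_f$ if $x_f>0$, $o_f=0$ if $x_f<0.1$, and $o_f=0.01$ if $x_f>0.1$, which proves (ii).
\end{proof}

Fix such weights, let $d_f=\min\{x_f,|x_f-1/2|\}$, and put
$$\xi=\sum_fx_f,\qquad \mu=\sum_fd_f,\qquad \delta=\frac1D\sum_T\delta_T=\sum_Ty_T\delta_T.$$
The hard case is when $\mu$ is small, that is, when nearly all weights are close to $0$ or $1/2$. The next definition describes this part of $G$.

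\begin{defi}
Let $F=\{f:x_f<0.1\}$ and $Y=\{f:0.4\le x_f\le0.6\}$. The graph $\Gamma$ has vertex set $Y$, and we call its edges {\bf links}. Every triangle with two edges in $Y$ and one in $F$ gives a link between the first two edges, and the third edge is the {\bf color} of this link.

For $S\subseteq Y$ and $Z\subseteq F$, let $e_Z(S)$ be the number of links inside $S$ whose color is not in $Z$. The {\bf gain} is
$$\gamma=\max_{S\subseteq Y,\ Z\subseteq F}\left(\frac{|S|}2-|Z|-\frac{e_Z(S)}K\right)\ge0.$$
\end{defi}

Two edges lie in at most one common triangle, so $\Gamma$ is simple and the links of each color form a matching. A rainbow matching of $\Gamma$, that is, a matching with distinct colors, corresponds to a family of edge-disjoint triangles of $G$.

\begin{lem}\label{lem:cover}
We have $\tau_K\le 2\xi+\delta-\mu/4-\gamma/50$.
\end{lem}

The first of the two covers below is a randomized form of Krivelevich's argument \cite{kriv}. The same thresholds appear in \cite{lz}.

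\begin{proof}
Choose $\theta\in(0,1/6)$ uniformly, and independently split $V(G)$ into two parts uniformly at random. Let $X$ consist of the edges with $x_f>1/2-\theta$, together with the edges with $x_f\ge2\theta$ that lie inside a part. Then $\Prob(f\in X)$ equals $3x_f/2$ if $x_f\le1/3$, equals $3x_f-1/2$ if $1/3\le x_f\le1/2$, and equals $1$ otherwise. In each case it is at most $2x_f-d_f/2$.

Every triangle $T$ has an edge inside a part. So if $T$ avoids $X$, and $a$ and $a'$ are the smallest and the largest weight on $T$, then $a/2<\theta\le1/2-a'$. Since $a+2a'\ge x(T)$, this has probability at most $3\delta_T$. Taking expectations and using $K\ge5D$, we get
\begin{equation}\label{eq:A}
\tau_K\le2\xi-\mu/2+\delta.
\end{equation}

For the second cover take $S$ and $Z$ attaining the gain, and a bipartition of $V(G)$ that cuts at least half of the edges in $S$. Let $X$ consist of all edges of $G$ except those in $F\setminus Z$ and the cut edges of $S$. An edge in $Y$ satisfies $1\le2x_f+2d_f$, and an edge outside $F\cup Y$ satisfies $1\le10d_f$. Hence
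$$|X|\le2\xi+10\mu+|Z|-|S|/2.$$
No triangle of $G-X$ has three edges in $S$, and at most $e_Z(S)$ of them have two. The others have $x(T)\le0.8$, so there are at most $5\sum_T\delta_T=5D\delta$ of them. Thus
\begin{equation}\label{eq:B}
\tau_K\le2\xi+10\mu+\delta-\gamma.
\end{equation}
Adding $49/50$ times (\ref{eq:A}) to $1/50$ times (\ref{eq:B}) proves the lemma.
\end{proof}

The matching bound on the packing number is our main step.

\begin{thm}\label{thm:pack}
We have $\nu\ge\xi+\delta/2-\mu/8-\gamma/100$.
\end{thm}

Lemma \ref{lem:cover} and Theorem \ref{thm:pack} together give $\tau_K\le2\nu$, which is Theorem \ref{thm:main}.

\bigskip

The proof of Theorem \ref{thm:pack} needs two lemmas. The first one is a form of the R\"odl nibble \cite{rodl} for fractional matchings, as in the work of J. Kahn \cite{kahn}. We need an exponential tail bound for the leftover and no dependence on the size of $G$, so we give a full proof.

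We use Freedman's inequality \cite{freedman} in the following form. If a martingale starts at $0$, its differences are at most $r$ in absolute value, and their conditional variances always sum to at most $v$, then its absolute value ever reaches $a$ with probability at most $2\exp(-a^2/(2v+2ra/3))$.

\begin{lem}\label{lem:process}
Reserve each edge of $F$ independently with probability $0.01$. There are a random family $R_0$ of edge-disjoint triangles with positive weights $y_T$ that avoids the reserved edges, and a random set $B\subseteq Y$, with the following properties. Here $U_0$ is the set of edges in $Y$ not covered by $R_0$.
\begin{itemize}
\item[(i)] $\Prob(T\in R_0)\ge(1-4\eps)y_T$ for every triangle $T$.
\item[(ii)] $\Prob(f\in B)\le\exp(-\eps^{-1/2})$ for every $f\in Y$.
\item[(iii)] For every $C\subseteq Y$ and $u>0$,
$$\Prob\big(|(C\cap U_0)\setminus B|\ge u\big)\le2\exp\big(\sqrt\eps\,|C|-u/6\big).$$
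\end{itemize}
\end{lem}

\begin{proof}
Let $p_f$ be the probability that $f$ is not reserved, and put $\lambda_f=\ell_f/p_f$ and $y'_T=y_T/\prod_{f\in T}p_f$. By Lemma \ref{lem:lp} we have $\lambda_f\le1$, with equality on $Y$. Also $y'_T\le2y_T\le2\eps^{10}$ and $\sum_{T\ni f}y'_T\le2$. Take an integer $N\ge\max\{e(G),2/\eps\}$ and let $I=\lceil N\log(1/\eps)\rceil$ and $q_i=(1-2/N)^i$. Then
$$I/N\le2\log(1/\eps)\le1/\eps\quad\mbox{and}\quad q_i\ge\eps^3\ \mbox{ for } i\le I.$$

{\bf The process.} At time $0$ the unreserved edges are alive. For every edge $f$, alive or not, let
$$H_f(i)=\frac1{q_i}\sum y'_T,$$
where the sum is over the triangles $T\ni f$ whose other two edges are alive at time $i$. Call $f$ {\it deviant} at time $i$ if $|H_f(i)-\lambda_f|>\eps$. Call a triangle {\it active} if its three edges are alive and not deviant.

In the step from time $i$ to time $i+1$, for $0\le i<I$, at most one of the following events takes place.
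\begin{itemize}
\item An active triangle $T$ is put into $R_0$ and its edges die. This has probability $\pi_T=(1-\eps)y'_T/(Nq_i)$. For inactive triangles we set $\pi_T=0$.
\item A living edge $f$ is {\it discarded} and dies. This has probability $1/N-\sum_{T\ni f}\pi_T$.
\end{itemize}
This is well defined, because $\sum_{T\ni f}\pi_T\le(1-\eps)(1+\eps)/N$ and all the probabilities sum to at most $e(G)/N\le1$. In each step every living edge dies with probability exactly $1/N$.

{\bf Deviant edges are rare.} Fix $f$. The pairs $T\setminus\{f\}$ for $T\ni f$ are disjoint, so $H_f(0)$ is a sum of independent terms and has mean $\lambda_f$. By Hoeffding's inequality it differs from $\lambda_f$ by more than $\eps/3$ with probability at most $2\exp(-\eps^{-8}/18)$.

A living pair $T\setminus\{f\}$ loses a member in a given step with probability $2/N-\pi_T$. Let $\Delta_i$ be $1/q_{i+1}$ times the total $y'$-weight of the pairs to which this happens. With expectation conditioned on the past and the sum taken over the living pairs,
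$$H_f(i+1)-H_f(i)=(\E\Delta_i-\Delta_i)+\frac1{q_{i+1}}\sum y'_T\pi_T.$$
As $\pi_T\le2\eps^7/N$, the last term lies between $0$ and $4\eps^4/N$, and its total over all steps is at most $4\eps^3\le\eps/3$. At most three edges die in a step, so $0\le\Delta_i\le6\eps^7$. Moreover $\E\Delta_i\le4\eps^{-3}/N$. So the conditional variances sum to at most $24\eps^3$, and we may apply Freedman's inequality with $a=\eps/3$. Altogether, the probability that $f$ is ever deviant is at most
$$\varphi=4\exp(-1/(450\eps)).$$

{\bf Proof of (i).} The triangle $T$ is active at time $i$ with probability at least $(1-3/N)^i\prod_{f\in T}p_f-3\varphi$. Therefore
$$\Prob(T\in R_0)\ge(1-\eps)y_T\left(\frac1N\sum_{i<I}\Big(1-\frac1{N-2}\Big)^i-6\varphi\eps^{-4}\right).$$
The first term in the parentheses is at least $(1-2/N)(1-\eps)\ge(1-\eps)^2$, and (i) follows.

{\bf Proof of (ii).} Put $f\in Y$ into $B$ if $f$ is ever deviant, or if the triangles through $f$ that contain an edge which is ever deviant have total $y'$-weight more than $\eps^4$. By Markov's inequality, $\Prob(f\in B)\le\varphi+6\varphi\eps^{-4}\le\exp(-\eps^{-1/2})$.

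{\bf Proof of (iii).} While an edge $f\in Y\setminus B$ is alive, we have
$$N\sum_{T\ni f}\pi_T\ge(1-\eps)\big(H_f(i)-\eps^4/q_i\big)\ge1-3\eps.$$
Let $W$ be the number of edges of $C$ that are discarded in a step in which their probability of being discarded is at most $3\eps/N$. Let $A_i$ be the number of edges of $C$ alive at time $i$. No edge of $Y$ is reserved, so $|(C\cap U_0)\setminus B|\le W+A_I$.

In each step $W$ grows by one with conditional probability at most $3\eps|C|/N$. Hence
$$\E\exp(W)\le\exp(6\eps|C|I/N)\le\exp(\sqrt\eps\,|C|).$$
Next let $\beta_i=\frac13(1-\frac1{2N})^{I-i}$. The decrement $A_i-A_{i+1}$ lies in $[0,3]$ and has conditional mean $A_i/N$. Since $\exp(-z)\le1-z/2$ for $0\le z\le1$, the sequence $\exp(\beta_iA_i)$ is a supermartingale. As $\beta_0\le\sqrt\eps$, we get $\E\exp(A_I/3)\le\exp(\sqrt\eps\,|C|)$. Markov's inequality for the events $W\ge u/2$ and $A_I\ge u/2$ gives (iii).
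\end{proof}

From here on let $s_0=\gamma/100$.

\begin{obs}\label{obs:size}
We have $3|Y|\le s_0\exp(L)$. If $\gamma<K/10$, then $|Y|\le4\gamma$.
\end{obs}

\begin{proof}
Every triangle meets one of the $3\nu$ edges of a maximum packing, so $\sum_Ty_T\le3\nu$. The edges in $Y$ have load $1$, hence $|Y|\le9\nu$. The degrees in $\Gamma$ are also at most $b(G)$, so they are at most $9m$. Thus $\Gamma$ has an independent set of size at least $|Y|/(10m)$ and $\gamma\ge|Y|/(20m)$. This gives the first statement.

A set $S\subseteq Y$ with $|S|\le K/2$ spans at most $K|S|/4$ links, so $\gamma\ge|S|/4$. If $\gamma<K/10$, this forces $|Y|<K/2$, and we may take $S=Y$.
\end{proof}

We will use the standard fact that $Y$ has at most $(3|Y|/a)^a$ subsets of size at most $a$, for real $0<a\le|Y|$.

\begin{defi}
A set $S\subseteq Y$ is {\bf poor} if the links inside $S$ have at most $L^3|S|$ different colors.
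\end{defi}

The second lemma says that poor sets which are not much smaller than the gain lie mostly in a few small containers. It uses the algorithm of D. Kleitman and K. Winston \cite{kw}. The use of containers to handle all subsets of a sparse random set at once follows \cite{bms,st}. The additional point here is that a small sample of a poor set determines the colors that we have to pay for.

\begin{lem}\label{lem:containers}
Suppose that $\gamma\ge K/10$, and let $s$ be an integer with $s_0\le s\le|Y|$. There is a family $\mathcal C_s$ of at most $\exp(8s/L)$ subsets of $Y$, each of size at most $2L^{12}s$, such that every poor set of size $s$ has at least $s/2$ elements in some member of $\mathcal C_s$.
\end{lem}

\begin{proof}
Let $S$ be poor with $|S|=s$. Form $P\subseteq S$ by keeping each element independently with probability $L^{-2}$, and let $Z$ be the set of colors of the links inside $P$. Then $|Z|\le L^3s$. A color with $k$ links inside $S$ is missing from $Z$ with probability $(1-L^{-4})^k$, because these links are disjoint. Since $k(1-L^{-4})^k\le L^4$, we get $\E e_Z(S)\le L^7s$. By Markov's inequality we can fix $P$ with
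$$|P|\le3s/L^2\quad\mbox{and}\quad e_Z(S)\le3L^7s.$$
Let $\Gamma_Z$ be obtained from $\Gamma$ by deleting the links with color in $Z$. Note that $\Gamma_Z$ is determined by $P$. At least half of the vertices of $\Gamma_Z[S]$ have degree at most $12L^7$ in it, so these vertices form a union of $L^8$ independent sets of $\Gamma_Z$.

Put $w=L^4s$. We have $|Z|+\gamma\le L^3s+100s\le w/4$. So by the definition of the gain, every set of $w$ vertices spans at least $Kw/4$ links of $\Gamma_Z$. By averaging, every $C\subseteq Y$ with $|C|\ge w$ spans at least $K|C|^2/(4w)$ links of $\Gamma_Z$. Hence $\Gamma_Z[C]$ has a vertex of degree at least $K|C|/(2w)$.

Given an independent set $J$ of $\Gamma_Z$, start with $C=Y$ and $Q=\emptyset$ and repeat the following while $|C|\ge w$. Take the vertex $f$ of maximum degree in $\Gamma_Z[C]$, breaking ties by a fixed ordering of $Y$. If $f\notin J$, delete $f$ from $C$. If $f\in J$, add $f$ to $Q$ and delete $f$ and its neighbors in $\Gamma_Z$ from $C$.

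At the end $J\subseteq Q\cup C$ and $|C|<w$. Running the procedure with $Q$ in place of $J$ leads to the same decisions, so the final $C$ is determined by $P$ and $Q$. Each addition to $Q$ multiplies $|C|$ by at most $\exp(-K/(2w))$. Using $|Y|\le w\exp(L)$ and $s\ge K/1000$, we obtain
$$|Q|\le1+2wL/K\le s/L^{10}.$$

Apply this to each of the $L^8$ independent sets, and let the container of $S$ be the union of the resulting sets $Q\cup C$. It contains at least half of $S$ and has at most $2L^{12}s$ elements. It is determined by $P$ and the $L^8$ sets $Q$. By Observation \ref{obs:size}, for $\alpha\in\{3L^{-2},L^{-10}\}$ the number of subsets of $Y$ of size at most $\alpha s$ is at most $(\exp(L)/\alpha)^{\alpha s}\le\exp(2\alpha sL)$. So the number of containers is at most $\exp(6s/L+2s/L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pack}]
We build the packing in two stages. The first stage is the family $R_0$ of Lemma \ref{lem:process}. In the second stage we match the leftover $U_0$ greedily in $\Gamma$ using the reserved colors. The set $U$ on which this gets stuck is poor with high probability. A large poor set would fill a noticeable part of one of the containers, whereas $U_0$ is very sparse in all of them. So $U$ is small compared to the gain.

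{\bf The first stage.} Let $z_f=x_f-1/2$ for $f\in Y$ and $z_f=x_f$ otherwise. Then $|z_f|\le6d_f$ and $\sum_fz_f=\xi-|Y|/2$. By Lemma \ref{lem:lp}(i), every $T\in R_0$ satisfies $1-|T\cap Y|/2=\delta_T+\sum_{f\in T}z_f$. Summing over $R_0$ gives
$$|R_0|+\frac{|U_0|}2=\xi+\sum_{T\in R_0}\delta_T-\sum_{f\ \mathrm{not\ covered\ by}\ R_0}z_f.$$
If $z_f\ne0$ then $x_f>0$ and so $\ell_f\ge0.99$. By Lemma \ref{lem:process}(i), such an edge is uncovered with probability at most $1/50$. The same part of that lemma gives $\E\sum_{T\in R_0}\delta_T\ge\delta/2$. Thus
\begin{equation}\label{eq:first}
\E\left(|R_0|+\frac{|U_0|}2\right)\ge\xi+\frac\delta2-\frac\mu8.
\end{equation}

{\bf The second stage.} Give every reserved edge an independent uniform label from $\{1,\dots,L\}$. Thus each color receives a given label with probability $1/(100L)$, independently of the other colors.

For $j=1,2,\dots,L$, take a maximal rainbow matching $M_j$ in $\Gamma[U_{j-1}]$ that uses only colors with label $j$. Let $U_j$ be the set of vertices of $U_{j-1}$ that it leaves unmatched. If $|M_j|\le|U_j|$, then we {\bf stop}. Let $U$ be the last set $U_j$ constructed.

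The triangles corresponding to the matchings $M_j$ are edge-disjoint from each other and from $R_0$, and there are $(|U_0|-|U|)/2$ of them. By (\ref{eq:first}), it remains to prove that
\begin{equation}\label{eq:goal}
\E|U|\le\gamma/50=2s_0.
\end{equation}

If $\gamma<K/10$, then Lemma \ref{lem:process}(i) and Observation \ref{obs:size} give $\E|U|\le\E|U_0|\le4\eps|Y|\le16\eps\gamma$, and we are done. So assume that $\gamma\ge K/10$, that is, $s_0\ge K/1000$.

Suppose that $|U|=s\ge s_0$ and $|B|<s/4$. Every round in which we do not stop has $|U_j|<|U_{j-1}|/3$, and $3^{-L}|Y|<s_0$. So we did stop in some round $j$. By the maximality of $M_j$, every color with label $j$ that appears inside $U$ is used in $M_j$. Hence at most $s$ such colors appear inside $U$. It follows that one of the following two events occurs.

{\it Some set of size $s$ that is not poor spans at most $s$ colors with some label.} For a fixed set and label, the number of these colors is binomial with mean at least $L^2s/100$. There are at most $\exp(Ls)$ sets of size $s$. By Chernoff's inequality the probability of this event is at most
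$$L\exp(Ls-L^2s/800)\le\exp(-s).$$

{\it The set $U$ is poor and has size $s$, while $|B|<s/4$.} Then some $C\in\mathcal C_s$ satisfies $|(C\cap U_0)\setminus B|\ge s/4$. The family $\mathcal C_s$ does not depend on any random choice, and $\sqrt\eps\,|C|\le2s/L$ for all of its members. By Lemmas \ref{lem:process}(iii) and \ref{lem:containers}, the probability of this event is at most
$$2\exp(8s/L+2s/L-s/24).$$

Together, $\Prob(|U|=s,\ |B|<s/4)\le\exp(-s/30)$ for every $s\ge s_0$. Lemma \ref{lem:process}(ii) and Observation \ref{obs:size} now give
\begin{align*}
\E|U|&\le s_0+4\E|B|+\sum_{s\ge s_0}s\exp(-s/30)\\
&\le s_0+4s_0\exp(L-L^{13})+1\le2s_0.
\end{align*}
This is (\ref{eq:goal}), and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $K$ be as in Theorem \ref{thm:main}, and let $X$ minimize $|X|+t(G-X)/K$. The minimum is at most $2\nu$.

(a) If an edge were in more than $K$ triangles of $G-X$, then adding it to $X$ would decrease this quantity. The bounds on $|X|$ and $t(G-X)$ are immediate.

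(b) The assumption, applied to $G-X$, gives $e(G)-|X|-M\le t(G-X)/K$. So $e(G)-M\le2\nu$. For the last statement note that $\tau(G)=e(G)-M$ for that choice of $M$.

(c) Divide the vertices into classes according to their neighborhoods. The classes are independent sets, and any two are joined completely or not at all. Choose a uniformly random representative of each class independently. Delete all edges between two classes if the edge between their representatives is in $X$. In expectation this deletes $|X|$ edges.

Triangles remain only between classes $V_1,V_2,V_3$ whose representatives form a triangle of $G-X$. For a given triple of classes this has probability $t'/(|V_1||V_2||V_3|)$, where $t'$ is the number of triangles of $G-X$ between them. If it happens and $V_3$ is the largest of the three, delete all edges between $V_1$ and $V_2$. As $|V_3|\ge K$, the expected cost is at most $t'/K$. The resulting graph is triangle-free, so $\tau(G)\le|X|+t(G-X)/K\le2\nu$.
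\end{proof}

\section{Remarks}\label{sec:remarks}

Haxell, A. Kostochka and S. Thomass\'e \cite{hkt} showed that $\tau/\nu$ can be arbitrarily close to $2$ in $K_4$-free graphs, and J. Baron and Kahn \cite{bk} showed the same for dense graphs that are hard to make triangle-free. Blowing up examples of the first kind shows that allowing small books to survive does not lower the factor.

\begin{claim}
In Theorem \ref{thm:main} and in Corollary \ref{cor:main}(a), the bound $2\nu(G)$ cannot be replaced by $(2-\eta)\nu(G)$ for any $\eta>0$, even if $G$ is $K_4$-free.
\end{claim}

\begin{proof}
Take a triangle-free graph on $h$ vertices with independence number at most $\eta h/4$, and obtain $G_0$ by adding a vertex joined to all of them. A set of edges meeting all triangles of $G_0$ gives a vertex cover of the original graph that is no larger. So $\tau(G_0)\ge(1-\eta/4)h$.

Let $G$ arise from $G_0$ by replacing each vertex with an independent set of size $r$. Then $G$ is $K_4$-free. Each of its triangles uses two of the $r^2h$ edges at the copies of the new vertex, so $\nu(G)\le r^2h/2$. Averaging over the copies of $G_0$ with one vertex in each class, we see that every $X\subseteq E(G)$ satisfies
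$$|X|+t(G-X)/r\ge r^2\tau(G_0)\ge(2-\eta/2)\nu(G).$$
For fixed $h$ and $r\to\infty$ we have $K=o(r)$, which settles the case of Theorem \ref{thm:main}. If every edge of $G-X$ is in at most $K$ triangles, then $t(G-X)/r\le Ke(G)/r=o(r^2)$, which settles the case of the corollary.
\end{proof}

The next claim shows that the number of surviving triangles cannot be made sublinear without proving the full conjecture.

\begin{claim}
Suppose that there is a function $g(\nu)=o(\nu)$ such that every graph $G$ has a set of at most $2\nu(G)$ edges meeting all but $g(\nu(G))$ triangles. Then Conjecture \ref{conj:tuza} holds.
\end{claim}

\begin{proof}
Suppose that $\tau(G)\ge2\nu(G)+1$, and take $r$ disjoint copies of $G$. Their union has packing number $r\nu(G)$, and at least $r$ of its triangles survive the deletion of any $2r\nu(G)$ edges. This is a contradiction for large $r$.
\end{proof}

The logarithm in Theorem \ref{thm:main} comes from the second stage. We use about $\log m$ rounds, and we pay about $\log m$ for each element of a set in the union bounds. We pay this price because we control every set on which the greedy matching could get stuck, not only the typical ones. Keeping the leftover random throughout the second stage might remove this loss and give the following statement, which lies between Theorem \ref{thm:main} and Conjecture \ref{conj:tuza}.

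\begin{conj}
Theorem \ref{thm:main} holds with an absolute constant in place of $K$.
\end{conj}

\end{document}
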